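\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\HAck}{\mathbf{F}_{\omega^\omega}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\Pad}{\mathit{Pad}}
\newcommand{\Sim}{\mathit{Sim}}
\newcommand{\Gap}{\mathit{Gap}}
\newcommand{\Miss}{\mathit{Miss}}

\begin{document}
\pagestyle{plain}

\title{Alternating Timed Automata of Bounded Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Emptiness of alternating timed automata over finite words is decidable with
one clock and undecidable with two. We show that it is decidable with any
number of clocks, given a bound on the number of simultaneous multi-clock
configurations that can reject the same word. The problem is
$\HAck$-complete, as it is for one clock, and the result extends to finite
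trees. It yields an effectively presented class of timed languages that is
closed under boolean operations and contains both the one-clock alternating
and the unambiguous multi-clock languages. We also determine how fast the
bound may grow with the length of the word: the inverse of
$F_{\omega^\omega}$ preserves decidability, and the inverse of any multiply
recursive function destroys it. Finally, containment in an unambiguous timed
automaton is \textsc{PSpace}-complete.
\end{abstract}

\section{Introduction}

Alternating timed automata were introduced by Lasota and
Walukiewicz~\cite{LW} and, independently, by Ouaknine and
Worrell~\cite{OW07}. They are closed under boolean operations, and both
papers prove that emptiness over finite words is decidable when there is a
single clock. With two clocks it is undecidable, because it subsumes
universality of nondeterministic timed automata~\cite{AD94}. The restriction
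to one clock is costly: it excludes even some languages of deterministic
automata~\cite{LW}. In this paper we replace it by a restriction on
ambiguity.

After reading a prefix of its input, a run of an alternating automaton is in
a set of configurations, all of which have to accept the rest of the input.
Call a configuration \emph{wide} if it uses two clocks with different
fractional parts. The \emph{universal ambiguity} of the automaton is the
largest number of wide configurations in such a set that reject the same
continuation. The set may contain arbitrarily many wide configurations, and
nothing is required of its other elements.

Our main result, Theorem~\ref{t:main}, is that emptiness is decidable for
automata with any number of clocks, given a bound $D$ on the universal
ambiguity. One-clock alternating automata have $D=0$, and nondeterministic
automata have $D=1$, so the theorem contains the decidability results
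of~\cite{LW,OW07} and of~\cite{AD94}. It also covers the complement of any
nondeterministic automaton that has at most $D$ accepting runs on each word.
The complexity class is the same as for one clock.

If we bound the ambiguity of both the automaton and its dual, we obtain a
class that is closed under boolean operations. It is strictly larger than the
boolean closure of the one-clock alternating and the deterministic languages
(Theorem~\ref{t:expr}). For this class the bound can be verified and
computed, so it need not be supplied (Theorem~\ref{t:check}). The hypothesis
of bounded ambiguity can hardly be weakened. Theorem~\ref{t:threshold}
locates the exact level of the fast-growing hierarchy at which decidability
is lost. For example, two clocks and inverse-Ackermann ambiguity already make
emptiness undecidable.

The one-clock proofs use a well-quasi-order on sets of configurations. This
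breaks down for wide configurations, which can encode arbitrary graphs on the
fractional parts. We instead represent a set of configurations by a
polynomial. Bounded ambiguity allows us to truncate an inclusion--exclusion
formula, so that each monomial mentions only boundedly many wide
configurations. Higman's lemma then applies to the leading monomials.

\paragraph{Related work}
The one-clock results build on~\cite{OW04}. The one-clock problem is now known
to be complete for the hyper-Ackermannian class
$\HAck$~\cite{LW,CS08,SS11,Sch16}. It stays decidable in a product with one
nondeterministic multi-clock automaton~\cite{OW04,LW}, with the operators
\emph{guess} and \emph{spread}~\cite{Fig12}, and for some weak acceptance
conditions on infinite words~\cite{PW12}. Decidability with several clocks has
been obtained for event clocks~\cite{AFH99}, over bounded time~\cite{JORW10},
and for one-sided constraints~\cite{KMMP23}.

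Counting runs to decide containment of automata of bounded ambiguity goes
back to Stearns and Hunt~\cite{SH85}. Unambiguous register automata were
studied in~\cite{MQ19,BC21}. Boja\'nczyk, Fijalkow, Klin and
Moerman~\cite{BFKM24} decide their equivalence in \textsc{ExpTime}, also for
ordered data, by bounding chains of invariant vector spaces. Timed automata
are closely related to register automata over ordered data~\cite{FHL10}, so
decidability in the special case of unambiguous nondeterministic timed
automata is a natural consequence of that work, although we have not seen it
stated. We use their bound on chains in Section~\ref{s:pspace}.

Chains of polynomial ideals were applied to automata in~\cite{BDSW17}.
Deriving finiteness of chains of invariant ideals from Higman's lemma is an
idea of Cohen~\cite{Coh67}; see also~\cite{AH07}, and~\cite{NR19} for modules.
Ghosh and Lasota~\cite{GLa24} and Ghosh and Lopez~\cite{GLo25} developed it
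for automata with data. Our Lemma~\ref{l:chain} is a quantitative form of this
argument. The basis theorems for ideals do not apply directly, since they fail
for variables indexed by pairs of data values~\cite{GLa24}. The truncation is
what removes this obstacle.

\paragraph{Organization of the paper}
Section~\ref{s:def} defines ambiguity and discusses closure properties and
expressive power. Section~\ref{s:dec} proves the main theorem, and
Section~\ref{s:check} shows how to compute the ambiguity.
Section~\ref{s:threshold} treats unbounded ambiguity. Sections~\ref{s:pspace}
and~\ref{s:trees} concern nondeterministic automata and trees.

\section{Ambiguity of Alternating Timed Automata}\label{s:def}

We use the model of~\cite{LW}. A \emph{guard} over a finite set $C$ of clocks
is a boolean combination of comparisons $x<e$ and $x\le e$, where $x\in C$ and
$e\in\mathbb N$ is written in binary. An \emph{alternating timed automaton} is
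a tuple $\A=(Q,q_0,\Sigma,C,Q_f,\delta)$, with locations $Q$, initial location
$q_0$, alphabet $\Sigma$ and accepting locations $Q_f$. For each location $q$
and letter $a$, the function $\delta$ specifies finitely many guards that
partition the clock valuations. For each of these guards $\sigma$, it gives a
positive boolean formula $\delta(q,a,\sigma)$ over pairs $(q',r)$, where
$r\subseteq C$ is the set of clocks to be reset. The automaton is
\emph{nondeterministic} if it has no conjunctions. The \emph{dual} $\neg\A$ is
obtained by swapping $\land$ with $\lor$, and $Q_f$ with $Q\setminus Q_f$.

A \emph{timed word} is a sequence $w=(a_1,t_1)\ldots(a_n,t_n)$ with real
time-stamps $0\le t_1\le\dots\le t_n$. Its length is $|w|=n$. In a
concatenation $uv$, the time-stamps of $v$ are shifted by the last time-stamp
of $u$.

We discard irrelevant clock values, as in~\cite{BBFL03}. Let $c(q,x)$ be the
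largest constant compared with $x$ at a location that can be reached from $q$,
in zero or more transitions, without resetting $x$. Put $c(q,x)=-1$ if there
is no such constant. A \emph{configuration} is a pair $\theta=(q,\nu)$ with
$\nu(x)\in[0,c(q,x)]\cup\{\infty\}$ for each clock $x$. A value above $c(q,x)$
is always replaced by $\infty$, which has no effect on acceptance. The initial
configuration $\theta_0$ is obtained in this way from $q_0$ and the zero
valuation.

For $\theta=(q,\nu)$, a letter $a$ and a delay $t\ge0$, let $\sigma$ be the
guard for $q$ and $a$ that holds of $\nu+t$. Write $\Delta(\theta,a,t)$ for
the formula $\delta(q,a,\sigma)$ with each $(q',r)$ replaced by the
configuration $(q',(\nu+t)[r:=0])$. Then $\theta$ \emph{accepts} the empty
word if $q\in Q_f$. It accepts $(a,t)v$ if $\Delta(\theta,a,t)$ is true when
exactly the configurations accepting $v$ are true. Otherwise it
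\emph{rejects}. The language $L(\A)$ consists of the words accepted by
$\theta_0$. The dual automaton has the same configurations, with acceptance
and rejection interchanged.

A \emph{choice} of a positive formula is a set of its atoms obtained by
keeping one side of each disjunction and both sides of each conjunction.
We define the \emph{frontiers from $\theta$ after $u$} by induction. After the
empty word the only frontier is $\{\theta\}$. A frontier after $u(a,t)$ is a
union $\bigcup_{\eta\in T}S_\eta$, where $T$ is a frontier after $u$ and each
$S_\eta$ is a choice of $\Delta(\eta,a,t)$. A \emph{frontier of $\A$} is a
frontier from $\theta_0$. Say that a set accepts $v$ if all its elements do.
Induction on $|u|$ gives
\begin{equation}\label{e:front}
\theta\text{ accepts }uv\iff
\text{some frontier from $\theta$ after $u$ accepts }v .
\end{equation}

\begin{definition}[Ambiguity]
A configuration is \emph{wide} if it has two finite clock values whose
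difference is not an integer. Otherwise it is \emph{narrow}. Let $\amb_\A(n)$
be the maximum of
\[
|\{\theta\in T:\theta\text{ is wide and rejects }v\}|
\]
over all words $u,v$ with $|uv|\le n$ and all frontiers $T$ of $\A$ after $u$.
The \emph{universal ambiguity} of $\A$ is $\sup_n\amb_\A(n)$. Its
\emph{existential ambiguity} is the universal ambiguity of $\neg\A$. If both
are finite, then $\A$ has \emph{bounded ambiguity}.
\end{definition}

\begin{example}
A one-clock automaton has no wide configurations, so both its ambiguities are
$0$. The frontiers of a nondeterministic automaton are singletons, so its
universal ambiguity is at most $1$. The only frontier of its dual after $u$ is
the set of all configurations reachable by $u$. Hence, if it has at most $D$
accepting runs on every word, its existential ambiguity is at most $D$. For
$D=1$ such an automaton is called \emph{unambiguous}.
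\end{example}

\begin{proposition}\label{p:clos}
If $\A$ and $\B$ have universal ambiguity at most $D$ and $D'$, then the
intersection and the union of their languages are accepted by automata of
universal ambiguity at most $D+D'$. Automata of bounded ambiguity are
effectively closed under all boolean operations. No additional clocks are
needed.
\end{proposition}
\begin{proof}
Take the disjoint union of the locations, sharing the clocks. Add an initial
location that combines the two first transitions by $\land$ or by $\lor$. The
constants $c(q,x)$ of the old locations do not change, and the initial
configuration is narrow. After a nonempty word, a frontier of $\A\land\B$ is
the union of a frontier of $\A$ and a frontier of $\B$. A frontier of
$\A\lor\B$ is a frontier of one of them. Dualization interchanges these two
constructions, and it interchanges the two ambiguities. \qed
\end{proof}

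The resulting class does not reduce to the two classical classes that it
contains. The proof adapts the pumping argument used in~\cite{LW} to separate
those two classes.

\begin{theorem}\label{t:expr}
Some language of an unambiguous timed automaton is not a boolean combination
of languages of one-clock alternating automata and of deterministic timed
automata.
\end{theorem}
\begin{proof}
Let $L$ consist of the words in $a^*\#b^*$ with strictly increasing
time-stamps that have three consecutive letters $a$, at times $s_0<s_1<s_2$,
such that $\#$ occurs at time $s_0+1$ and exactly one $b$ occurs in
$(s_1+1,s_2+1)$. An automaton guesses $s_0$ and checks the rest
deterministically. At most one guess succeeds.

Suppose that $L$ is a boolean combination as in the statement, and that the
deterministic automata have $k$ clocks in total. Let $u$ consist of $4(k+1)$
letters $a$ at distinct times in $(0,1)$. Four consecutive letters of $u$, at
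times $s_0<s_1<s_2<s_3$, are such that none of the $k$ clocks has its last
reset in $u$ at any of them. Continue $u$ with $\#$ at time $s_0+1$, and then
with letters $b$ at distinct times in the intervals $(s_i+1,s_{i+1}+1)$ for
$i=0,1,2$. Let the three intervals contain $m$, $1$ and $m+d$ letters in the
word $w_1$, and $m$, $1+d$ and $m$ letters in the word $w_2$. For $d\ge1$ we
have $w_1\in L$ and $w_2\notin L$.

A clock last reset at a time other than $s_1$ and $s_2$ stays in one open
unit interval at all remaining letters $b$, and this interval is the same for
both words. So the deterministic automata do not distinguish $w_1$ from $w_2$.

Consider a configuration of a one-clock automaton after $\#$, with the clock
last reset at time $s$. Write $\beta$ for a letter $b$ before time $s+1$, and
$\gamma$ for one after it. After any further reset, the clock is in $(0,1)$ at
all later letters. Acceptance is therefore decided by an alternating finite
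automaton reading a word over $\{\beta,\gamma\}$. This gives finitely many
regular languages, one for each location. Choose $m$ and $d\ge1$ so that
$\beta^m\equiv\beta^{m+d}$ and $\gamma^m\equiv\gamma^{m+d}$ in all their
syntactic congruences. If $s\ne s_2$, then $w_1$ and $w_2$ give the same word
over $\{\beta,\gamma\}$. If $s=s_2$, they give the congruent words
$\beta^{m+1}\gamma^{m+d}$ and $\beta^{m+1+d}\gamma^m$. So the one-clock
automata do not distinguish $w_1$ from $w_2$ either, a contradiction. \qed
\end{proof}

\section{Decidability}\label{s:dec}

The fast-growing functions are defined by $F_0(x)=x+1$,
$F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$ and $F_\lambda(x)=F_{\lambda(x)}(x)$, with
the standard fundamental sequences. The multiply recursive functions are those
elementary in some $F_\alpha$ with $\alpha<\omega^\omega$. The class $\HAck$
consists of the problems solvable in time $F_{\omega^\omega}(g(n))$ for some
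multiply recursive $g$. See~\cite{Sch16} for these notions and their
monotonicity and closure properties.

\begin{theorem}\label{t:main}
Given an alternating timed automaton $\A$ with any number of clocks, and a
bound $D$ on its universal ambiguity, it is decidable whether $L(\A)$ is
empty. The problem is $\HAck$-complete.
\end{theorem}

Applying this to $\A\land\neg\B$, we obtain the following from
Proposition~\ref{p:clos}.

\begin{corollary}
Containment $L(\A)\subseteq L(\B)$ is decidable, given bounds on the universal
ambiguity of $\A$ and on the existential ambiguity of $\B$.
\end{corollary}

The lower bound is known for $D=0$. Reachability in lossy channel systems
reduces to emptiness of one-clock automata~\cite{LW}, and it is
$\HAck$-hard~\cite{CS08}. For the upper bound we estimate the length of a
shortest accepted word.

Fix $\A$, with $k$ clocks and largest constant $c$. The \emph{shape} of a
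configuration consists of its location and, for each clock, the set among
\[
\{0\},\ (0,1),\ \{1\},\ \ldots,\ (c-1,c),\ \{c\},\ \{\infty\}
\]
that contains its value. There are at most $K=|Q|(2c+2)^k$ shapes. The
\emph{support} $\supp(\theta)$ is the set of nonzero fractional parts of the
finite clock values of $\theta$. A narrow configuration has a support of size
at most one, and is determined by its shape and its support.

We first record the usual symmetries of timed automata (cf.~\cite{BL12}). Let
$G$ be the group of increasing bijections $\pi$ of $\mathbb R$ with $\pi(0)=0$
and $\pi(x+1)=\pi(x)+1$. Every increasing injection between finite subsets of
$(0,1)$ extends to an element of $G$. The group acts on configurations through
their clock values, fixing $\infty$, and this action preserves shapes and
wideness. It acts on words through their time-stamps. Put
$\pi^*(t)=-\pi(-t)$; then $\pi\mapsto\pi^*$ is an involution of $G$.

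\begin{lemma}\label{l:sym}
Let $\pi\in G$.
\begin{enumerate}
\item[(a)] For every $t\ge0$ there is $\pi'\in G$ such that
$\Delta(\pi\theta,a,\pi^*(t))=\pi'\Delta(\theta,a,t)$ for all $\theta$ and $a$.
\item[(b)] $\theta$ accepts $v$ if and only if $\pi\theta$ accepts $\pi^*v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\pi'(x)=\pi(x-t)+\pi^*(t)$. Then $\pi'\in G$ and
$\pi'(\nu(x)+t)=\pi(\nu(x))+\pi^*(t)$. As $\pi'$ preserves comparisons with
integers, the same guard applies on both sides and the same values become
$\infty$. This proves (a). Part (b) follows by induction on $|v|$, because
$(\pi')^*(t')=\pi^*(t+t')-\pi^*(t)$. \qed
\end{proof}

Say that a word is \emph{on the $N$-grid} if its time-stamps are multiples of
$1/(N+1)$ and its delays are at most $c+1$. Every word of length at most $N$
can be moved onto this grid without affecting acceptance. Indeed, $\theta_0$
is fixed by $G$, so Lemma~\ref{l:sym} lets us move the fractional parts. Any
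delay above $c+1$ can then be replaced by $c+1$.

Next we introduce polynomials. A \emph{monomial} is a finite set of
configurations, and the product of monomials is their union. A
\emph{polynomial} is a finite linear combination of monomials over
$\mathbb Q$. We identify $\theta$ with $\{\theta\}$ and $1$ with $\emptyset$.
The \emph{degree} of a monomial is the number of its \emph{wide}
configurations. The degree of a polynomial is the largest degree of its
monomials. Its support is the union of the supports of the configurations
occurring in it.

For a word $v$, let $P(v)$ be the value of $P$ when the configurations that
accept $v$ are set to $1$ and the others to $0$. The map $P\mapsto P(v)$ is a
ring homomorphism, and $(\pi P)(\pi^*v)=P(v)$. Hence the sets
\[
Z_j=\{P: P(v)=0\text{ for all $v$ with }|v|<j\}
\]
form a decreasing sequence of $G$-invariant ideals.

For a finite set $T$ of configurations, with narrow part $T^{\rm n}$ and wide
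part $T^{\rm w}$, define
\[
P_{T,D}=\prod_{\theta\in T^{\rm n}}\theta\ \cdot
\sum_{J\subseteq T^{\rm w},\ |J|\le D}(-1)^{|J|}\prod_{\theta\in J}(1-\theta).
\]
This polynomial has degree at most $D$. For instance, if $\eta$ is narrow and
$\theta_1,\theta_2$ are wide, then
$P_{\{\eta,\theta_1,\theta_2\},1}=\eta(\theta_1+\theta_2-1)$.

\begin{lemma}\label{l:trunc}
Suppose that at most $D$ wide elements of $T$ reject $v$. Then
$P_{T,D}(v)=1$ if $T$ accepts $v$, and $P_{T,D}(v)=0$ otherwise.
\end{lemma}
\begin{proof}
If $d\le D$ wide elements reject $v$, the sum evaluates to
$\sum_{j=0}^{d}(-1)^j\binom dj$. This is $1$ for $d=0$, and $0$ for $d>0$. \qed
\end{proof}

We need a quantitative form of Higman's lemma. Write $\sub$ for the
subsequence ordering. A sequence of words $W_0,W_1,\ldots$ is \emph{bad} if
there are no $i<j$ with $W_i\sub W_j$.

\begin{lemma}[\cite{SS11}]\label{l:SS}
Let $p\ge2$ and $\ell\ge1$. A bad sequence over a $p$-letter alphabet with
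$|W_i|\le\ell+i$ has at most $F_{\omega^{p-1}}(p(\ell+1))$ elements.
\end{lemma}

The bound given in~\cite[Sect.~5]{SS11} is
$F'_{\omega^{p-1}}((p-1)(\ell+1))$, where $F'_\alpha$ is defined like
$F_\alpha$ but starting from $F'_0(x)=x(x+1)$. We have $F'_j\le F_{j+2}$ for
finite $j$. Induction on $\alpha\ge\omega$ then gives
$F'_\alpha(x)+2\le F_\alpha(x+2)$, and hence the form above.

From now on we put
\[
p=2^{K+1}+2,\qquad \ell=K(D+1)+k^2D^2+m,\qquad
\Lambda(D,m)=F_{\omega^{p-1}}(p(\ell+1)).
\]
Note that $p$ does not depend on $D$. The following is the central lemma.

\begin{lemma}[Chains of ideals]\label{l:chain}
Let $I_{-1}\subseteq I_0\subseteq\dots\subseteq I_n$ be $G$-invariant ideals.
Suppose that for each $i\ge0$ the set $I_i\setminus I_{i-1}$ contains a
polynomial of degree at most $D$ whose support has at most $m+i$ elements.
Then $n<\Lambda(D,m)$.
\end{lemma}
\begin{proof}
Fix linear orders on $Q$ and $C$. Order configurations lexicographically, by
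location and then by clock values. For distinct monomials put $\mu<\mu'$ if
the largest element of their symmetric difference belongs to $\mu'$. This is a
linear order, and $G$ preserves it. Moreover,
\begin{equation}\label{e:order}
\mu<\mu'\ \text{ and }\ \rho\cap\mu'=\emptyset
\quad\text{imply}\quad \rho\cup\mu<\rho\cup\mu',
\end{equation}
because the largest element of the symmetric difference is unchanged. The
\emph{leading monomial} of a nonzero polynomial is its largest monomial.

Let $S_i$ be the support of the polynomial given for $i$. Only finitely many
monomials have their support in $S_i$. So among the polynomials in
$I_i\setminus I_{i-1}$ of degree at most $D$ and with support in $S_i$, we can
choose one, $P_i$, whose leading monomial $\mu_i$ is least. Scale it so that
$\mu_i$ has coefficient $1$.

We encode the pair $(\mu_i,S_i)$ by a word $W_i$. Let
$S_i^{\rm w}\subseteq S_i$ be the support of the wide configurations of
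$\mu_i$. It has at most $kD$ elements. The word starts with a binary
\emph{header} of length exactly $K+D(K+k^2D)=\ell-m$. The first $K$ bits give
the shapes of the configurations of $\mu_i$ with empty support. Then come $D$
blocks, which list the wide configurations of $\mu_i$ in increasing order. A
block gives the shape in $K$ bits. For each clock, it then uses $kD$ bits to
give the rank in $S_i^{\rm w}$ of the fractional part of that clock. Unused
fields are filled with zeros.

After the header, $W_i$ has one letter for each $s\in S_i$, in increasing
order of $s$. This letter records whether $s\in S_i^{\rm w}$, together with
the set of shapes of the narrow configurations of $\mu_i$ with support
$\{s\}$. These letters are distinct from $0$ and $1$. So the alphabet has $p$
letters, and $|W_i|\le\ell+i$. By Lemma~\ref{l:SS}, it suffices to show that
$W_0,\ldots,W_n$ is bad.

Suppose that $i<j$ and $W_i\sub W_j$. The headers have the same length and
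their letters occur nowhere else, so they are equal. The rest of the embedding
is an increasing injection $S_i\to S_j$ that preserves the letters. Extend it
to $\pi\in G$. Then $\pi$ maps $S_i^{\rm w}$ into $S_j^{\rm w}$. These two
sets have the same size, as the headers are equal, so $\pi$ preserves ranks in
them. It follows that $\pi$ maps the wide configurations of $\mu_i$
\emph{onto} those of $\mu_j$. It also maps each narrow configuration of
$\mu_i$ to an element of $\mu_j$. Thus $\pi\mu_i\subseteq\mu_j$, and the set
$\rho=\mu_j\setminus\pi\mu_i$ contains only narrow configurations.

Consider $P=\rho\cdot\pi P_i$. It has degree at most $D$, and its support lies
in $S_j$. It belongs to $I_i$, and hence to $I_{j-1}$. By~\eqref{e:order}, its
leading monomial is $\mu_j$, with coefficient $1$. Therefore $P_j-P$ lies in
$I_j\setminus I_{j-1}$, has degree at most $D$ and support in $S_j$, and has a
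leading monomial smaller than $\mu_j$. This contradicts the choice of $P_j$.
\qed
\end{proof}

\begin{lemma}\label{l:short}
If a shortest word in $L(\A)$ has length $n$, and $\amb_\A(n)\le D$, then
$n<\Lambda(D,0)$.
\end{lemma}
\begin{proof}
For $0\le i\le n$, write that word as $u_iv_i$ with $|u_i|=i$.
By~\eqref{e:front}, some frontier $T_i$ after $u_i$ accepts $v_i$. By
minimality, $T_i$ accepts no word shorter than $v_i$. Lemma~\ref{l:trunc}
applies to $T_i$ and to all words of length at most $n-i$. Hence
\[
P_{T_i,D}\in Z_{n-i}\setminus Z_{n-i+1}.
\]
Each finite clock value in $T_i$ has the form $t_i-t_j$ with $0\le j\le i$,
where $t_0=0$. So the support of $P_{T_i,D}$ has at most $i$ elements. Apply
Lemma~\ref{l:chain} with $I_i=Z_{n-i}$ and $m=0$. \qed
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. With $m=0$, compute
$N=F_{\omega^\omega}(p(\ell+1))$, which is at least $\Lambda(D,0)$. Test all
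words of length at most $N$ on the $N$-grid. By Lemma~\ref{l:short}, one of
them is accepted if $L(\A)$ is nonempty. The time needed is elementary in $N$
and in the size of the input, and $p(\ell+1)$ is elementary in the size of the
input. So the problem is in $\HAck$.

\section{Computing the Ambiguity}\label{s:check}

Ambiguity is a semantic notion. We now show that a bound on both ambiguities
can be verified, so that automata of bounded ambiguity form an effectively
presented class.

\begin{theorem}\label{t:check}
Given $\A$ and $D$, it is decidable whether the universal and the existential
ambiguity of $\A$ are both at most $D$.
\end{theorem}

For an automaton of bounded ambiguity we can thus find a bound by trying
$D=0,1,2,\ldots$ in turn.

\begin{corollary}
Emptiness, universality and containment are decidable for automata of bounded
ambiguity, even when no bound is given.
\end{corollary}

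To prove the theorem, call $(\B,\Theta,v)$ a \emph{violation} if
$\B\in\{\A,\neg\A\}$, the set $\Theta$ consists of $D+1$ wide configurations
from one frontier of $\B$, and all of them reject $v$ in $\B$. We have to
decide whether a violation exists.

\begin{lemma}\label{l:viol}
If a violation exists, then there is one with
$|v|<\Lambda((D+1)^2,k(D+1))$.
\end{lemma}
\begin{proof}
Take a violation $(\B,\Theta,v)$ with $n=|v|$ least, and write $v=u_iv_i$ with
$|u_i|=i$. In the rest of this proof, acceptance and polynomials refer to
$\neg\B$. Each $\theta\in\Theta$ accepts $v$. So there is a frontier
$T_{\theta,i}$ of $\neg\B$ from $\theta$ after $u_i$ that accepts $v_i$. Let
$T_i=\bigcup_{\theta\in\Theta}T_{\theta,i}$.

Every atom of a positive formula belongs to some choice of the dual formula.
By induction, every configuration in a frontier of $\B$ therefore belongs to
some frontier of $\neg\B$. Consequently, each $T_{\theta,i}$ is contained in a
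frontier of $\neg\B$ from $\theta_0$. By minimality of $n$, at most $D$ of its
wide elements reject any given word shorter than $n$.

It follows that at most $D'=(D+1)^2$ wide elements of $T_i$ reject any given
word of length at most $n-i$. For $i=0$ this holds because $T_0=\Theta$. The
set $T_i$ accepts $v_i$. It accepts no shorter word $v'$, since otherwise
$(\B,\Theta,u_iv')$ would be a shorter violation. Lemma~\ref{l:trunc} gives
$P_{T_i,D'}\in Z_{n-i}\setminus Z_{n-i+1}$. The support of $T_i$ has at most
$k(D+1)$ elements coming from the clocks of $\Theta$, and at most $i$ coming
from later resets. Lemma~\ref{l:chain} concludes the proof. \qed
\end{proof}

It remains to bound the length of the word that leads to $\Theta$. This is a
region argument. For sets of at most $D+1$ configurations, write
$\Theta\to\Theta'$ if, for some $a$ and $t$, the set $\Theta'$ is contained in
a union consisting of one choice of $\Delta(\theta,a,t)$ in $\B$ for each
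$\theta\in\Theta$. A nonempty set of this size lies in a frontier of $\B$
after a word of length $j$ if and only if it is reachable from $\{\theta_0\}$
in $j$ steps. For the forward direction, trace one parent of each element
back through the frontiers.

By Lemma~\ref{l:sym}(a), if $\Theta\to\Theta'$ and $\pi\in G$, then
$\pi\Theta\to\pi'\Theta'$ for some $\pi'\in G$. The $G$-orbit of a set is
determined by the shapes of its elements and by the ranks of their fractional
parts in its support. So the number of orbits of sets of at most $D+1$
configurations is at most
\begin{equation}\label{e:orbits}
O=\bigl(1+K(k(D+1)+1)^k\bigr)^{D+1}.
\end{equation}
Hence, if $(\B,\Theta,v)$ is a violation, then some $\pi\Theta$ lies in a
frontier after a word of length less than $O$. By Lemma~\ref{l:sym}(b),
$(\B,\pi\Theta,\pi^*v)$ is a violation too.

Both words now have computably bounded length. The existence of such a
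violation is expressed by a first-order sentence over $(\mathbb R,+,<,1)$, and
is therefore decidable. This proves Theorem~\ref{t:check}.

\section{Unbounded Ambiguity}\label{s:threshold}

We next ask how fast $\amb_\A(n)$ may grow before emptiness becomes
undecidable. For a nondecreasing function $f$, say that $\A$ has
\emph{ambiguity at most $f^{-1}$} if $f(\amb_\A(n))\le n$ whenever
$\amb_\A(n)>0$.

\begin{theorem}\label{t:threshold}
The emptiness problem for automata of ambiguity at most $f^{-1}$ is
\begin{enumerate}
\item[(a)] decidable for $f=F_{\omega^\omega}$, with any number of clocks;
\item[(b)] undecidable for every multiply recursive $f$, already with two
clocks.
\end{enumerate}
\end{theorem}

For (a), let $n$ be the length of a shortest accepted word, and let
$D=\amb_\A(n)$. Suppose that $D\ge p$. Since $p\ge K\ge k$, we have
$p(\ell+1)\le D^6\le F_{\omega^{p-1}}(D)$ for $m=0$. Lemma~\ref{l:short} then
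gives
\[
n<F_{\omega^{p-1}}(F_{\omega^{p-1}}(D))\le F_{\omega^{p-1}+1}(D)
\le F_{\omega^\omega}(D),
\]
contrary to the hypothesis. So $D<p$ and $n<\Lambda(p,0)$, and a finite search
decides emptiness.

For (b) we reduce from the halting problem. As in~\cite{AD94,LW}, each
configuration of a machine occupies one time unit. Two-clock threads prevent
insertions of tape cells. The additional idea is that such a thread may reject
only if the word ends with a very long padding.

The padding comes from the computations of fast-growing functions due to
Chambart and Schnoebelen~\cite{CS08}, in the form given by Karandikar and
Schmitz. For a relation $R$ on words, write $x\leadsto y$ if $x\sub x'$,
$(x',y')\in R$ and $y'\sub y$ for some $x',y'$.

\begin{lemma}[\cite{KS13}]\label{l:KS}
For every multiply recursive $f$, there are an alphabet with a letter $\#$,
words $z,z'$, and a rational relation $R$ with the following property. For
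every $m$, the relation $z\#^m\leadsto^+z'\#^N$ holds for some $N$, and it
holds only if $N\ge f(m)$.
\end{lemma}

This is the Weak Implementation Lemma of~\cite{KS13}, with $R$ the inverse of
the relation $\mathsf{Bw}$ defined there. The word $z$ contains the code of a
fixed ordinal whose Hardy function eventually dominates $f$. A fixed number of
letters $\#$ at the ends of $z$ and $z'$ takes care of small arguments.

A \emph{pair letter} has an input and an output, each of which is a symbol or
empty. A sequence of pair letters \emph{spells} the pair formed by its
concatenated inputs and its concatenated outputs. Every rational relation is
the set of pairs spelled by some regular language, and we fix such a language
for each relation below. A \emph{round} is a delimiter at some time $t$,
followed by pair letters at distinct times in $(t,t+1)$.

Let $\circ$ be a fresh symbol. A \emph{padding with parameter $m$} is a
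sequence of at least three rounds starting one time unit apart. Its first
delimiter is $\star$, and the others are $\$$. We require that:
\begin{itemize}
\item the first round spells $(\circ^m,z\#^{m+1})$, the last spells
$(z'\#^N,\varepsilon)$ for some $N$, and the others spell pairs in $R$, all
within the fixed regular languages;
\item each nonempty output reappears as an input exactly one time unit later.
\end{itemize}
These conditions are checked by a one-clock alternating automaton $\Pad$
started at $\star$. It launches a universal copy for each output, as
in~\cite[Sect.~4]{LW}. The output of each round is a subsequence of the next
input. So by Lemma~\ref{l:KS}, a padding with parameter $m$ has at least
$f(m+1)$ letters. Conversely, the lemma and the density of time give a padding
whose $m$ inputs $\circ$ occur at any prescribed distinct times inside its
first round.

Given a Turing machine $M$, fix a regular language $\mathit{Step}$ of nonempty
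words of pair letters with nonempty inputs and outputs, and regular sets
$\mathit{Init}$ and $\mathit{Halt}$. They should describe the steps, the
initial configurations and the halting configurations of $M$ on a tape of
arbitrary fixed length. Thus $M$ halts if and only if some word of
$\mathit{Init}$ leads, by one or more steps, to a word of $\mathit{Halt}$. A
one-clock alternating automaton $\Sim$ checks the following:
\begin{itemize}
\item the word consists of $r\ge1$ \emph{main rounds} from $\mathit{Step}$,
with delimiter $\$$ and starting at times $0,\ldots,r-1$, followed by a padding
starting at time $r$;
\item the input of the first main round is in $\mathit{Init}$, and the output
of the last is in $\mathit{Halt}$;
\item each output in a main round reappears as an input one time unit later,
except in the last main round, where the input one time unit later must be
$\circ$.
\end{itemize}

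A second automaton $\Gap$ universally launches a \emph{thread} at each letter
that is read before the first $\star$ and at a time $s<1$. The thread resets
$x$ at this letter and $y$ at the next one, and it accepts at once if these
two letters are simultaneous. From then on it resets $x$ at each letter with
$x=1$, and it accepts if it sees $x>1$. After each of these resets it inspects
the next letter. If $y=1$ there, it resets $y$, and otherwise it raises a
permanent flag.

The thread accepts if the word ends before $\star$, or if its flag is still
down after processing $\star$. Otherwise, at $\star$ it moves to $\neg\Pad$ if
$x\in\{0,1\}$, and to $\neg\Pad\lor\Miss$ if $0<x<1$. Here $\Miss$ keeps the
value of $x$, and accepts if and only if no letter with input $\circ$ is read
when $x=1$. Put $\A_M=\Sim\land\Gap$. This automaton has two clocks.

\begin{lemma}
$L(\A_M)$ is nonempty if and only if $M$ halts.
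\end{lemma}
\begin{proof}
If $M$ halts, write its computation using the same fractional times in all
main rounds, and append a suitable padding. Then $\Sim$ accepts, and no flag
is raised.

Conversely, let $\A_M$ accept a word. Because $\Sim$ accepts, a letter at time
$s<1$ is followed by letters at times $s+1,\ldots,s+r$. The last of them is
$\star$ or has input $\circ$, and the word ends with a padding. So any thread
that raised its flag would reject, and hence no flag is raised. Thus
consecutive letters at times $s<s'\le1$ remain consecutive at times $s+j$ and
$s'+j$, for all $j<r$. All main rounds therefore use the same fractional
times. The output of each of them, except the last, equals the input of the
next, so they describe a halting computation. \qed
\end{proof}

\begin{lemma}
$\A_M$ has ambiguity at most $f^{-1}$.
\end{lemma}
\begin{proof}
Let $d\ge1$ wide configurations of a frontier after $u$ reject $v$. Wide
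configurations occur only in threads, and only before the first $\star$. Up to
that point each thread is deterministic. So $d$ different threads reject $uv$.
They were launched at different times $s\in[0,1)$, since among threads
launched simultaneously all but the last accept at once.

A thread rejects only if the suffix starting at the first $\star$ is a
padding, say with parameter $m$. Moreover, its launch time must be congruent
modulo $1$ to the time of $\star$ or to the time of one of the $m$ inputs
$\circ$. Hence $d\le m+1$, and $|uv|\ge f(m+1)\ge f(d)$. \qed
\end{proof}

These two lemmas prove part (b) of Theorem~\ref{t:threshold}.

\section{Nondeterministic Automata}\label{s:pspace}

Without alternation, a bound on the number of accepting runs gives a much
lower complexity. In this section automata are presented in the usual way, by
lists of guarded transitions.

\begin{theorem}\label{t:pspace}
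The following problem is \textsc{PSpace}-complete. Given nondeterministic
timed automata $\A$ and $\B$ with any number of clocks, and $D\ge1$ in unary
such that $\B$ has at most $D$ accepting runs on each word, decide whether
$L(\A)\subseteq L(\B)$. Universality of unambiguous timed automata is
\textsc{PSpace}-complete as well.
\end{theorem}

Hardness follows from that of emptiness~\cite{AD94}. Labelling each transition
by its own name makes an automaton deterministic, and it can then be
complemented.

For the upper bound, let $k$, $c$, $K$ and the polynomials refer to the
disjoint union of $\A$ and $\B$. The \emph{length} of a vector space with a
group action is the largest number of strict inclusions in a chain of
invariant subspaces. Length is additive on direct sums of such spaces.

\begin{lemma}[{\cite[Sect.~4]{BFKM24}}]\label{l:BFKM}
Let $\lambda_j$ be the length of the vector space whose basis is the set of
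$j$-element subsets of $\mathbb Q$, under the automorphisms of
$(\mathbb Q,<)$. Then $\lambda_j\le1+j\lambda_{j-1}$ for $j\ge1$.
\end{lemma}

Since $\lambda_0=1$, this gives $\lambda_j\le(j+1)!$. Put
$N=O\cdot(k(D+1)+1)!$, with $O$ as in~\eqref{e:orbits}. This number has
polynomially many bits.

\begin{lemma}\label{l:exp}
If $L(\A)\setminus L(\B)$ is nonempty, it contains a word shorter than $N$.
\end{lemma}
\begin{proof}
Take a shortest such word, of length $n$ and with rational time-stamps. Let
$\alpha_i$ be the configuration after $i$ letters on an accepting run of $\A$.
Let $U_i$ be the set of configurations of $\B$ reachable by these letters. At
most $D$ elements of $U_i$ accept any given word. So, as in
Lemma~\ref{l:trunc}, the polynomial
\[
P_i=\alpha_i\cdot\sum_{J\subseteq U_i,\ |J|\le D}(-1)^{|J|}J
\]
has value $1$ on the words accepted by $\alpha_i$ and by no element of $U_i$,
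and value $0$ on all other words. By minimality,
$P_i\in Z_{n-i}\setminus Z_{n-i+1}$.

Let $V$ be spanned by the monomials that consist of at most $D+1$
configurations with rational or infinite clock values. The elements of $G$
that map $\mathbb Q$ onto itself act on $V$, and they form the automorphism
group of $(\mathbb Q\cap(0,1),<)$. The basis of $V$ has at most $O$ orbits.
Taking supports identifies each orbit, equivariantly, with the set of
$j$-element subsets of $\mathbb Q\cap(0,1)$ for some $j\le k(D+1)$. By
Lemma~\ref{l:BFKM}, $V$ has length at most $N$. The invariant subspaces
$V\cap Z_{n+1}\subsetneq\dots\subsetneq V\cap Z_0$ give $n+1\le N$. \qed
\end{proof}

It remains to search the $N$-grid in polynomial space, which we do by
counting. Let $J$ be a set of at most $D$ configurations of $\B$. For a letter
$a$ and a delay $t$, put
\[
\Phi_{a,t}(J)=\prod_{\theta\in J}\Bigl(1-\prod_{\theta'}(1-\theta')\Bigr),
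\]
where $\theta'$ ranges over the successors of $\theta$ under $(a,t)$. The value
of $J$ on $(a,t)v$ equals the value of $\Phi_{a,t}(J)$ on $v$. Let
$M_{a,t}(J,J')$ be the coefficient of $J'$ in $\Phi_{a,t}(J)$, for $|J'|\le D$.
By M\"obius inversion, it is the sum of $(-1)^{|J'\setminus J''|}$ over those
$J''\subseteq J'$ that contain a successor of every element of $J$. So it is
computable in polynomial space.

Start from the polynomial $1-\beta_0$, where $\beta_0$ is the initial
configuration of $\B$, and apply the matrices $M_{a,t}$ along a word $u$. All
configurations that appear after a prefix are reachable by that prefix. Hence
the omitted monomials, which have more than $D$ elements, vanish on every
word. The value of the resulting polynomial on the empty word is therefore $1$
if $u\notin L(\B)$, and $0$ otherwise.

Now let $M$ be the matrix indexed by pairs $(\alpha,J)$, where $\alpha$ is a
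configuration of $\A$ and all finite clock values are multiples of $1/(N+1)$.
Its entry at $((\alpha,J),(\alpha',J'))$ is the sum of $M_{a,t}(J,J')$ over
the letters $a$ and grid delays $t$ under which $\alpha'$ is a successor of
$\alpha$. Let $\iota$ be the row vector with entry $1$ at
$(\alpha_0,\emptyset)$, entry $-1$ at $(\alpha_0,\{\beta_0\})$, and zeros
elsewhere. Let $\varphi$ be the indicator vector of the pairs whose locations
are all accepting. Then
\[
X_n=\iota M^n\varphi
\]
counts the accepting sequences of configurations of $\A$ over all grid words
of length $n$ outside $L(\B)$. By Lemma~\ref{l:exp}, containment fails if and
only if $X_n\ne0$ for some $n<N$.

For $n<N$, the integer $X_n$ has at most exponentially many bits. If it is
nonzero, it is therefore nonzero modulo some number with polynomially many
bits. The indices of $M$ have polynomial size, and its entries are computable
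in polynomial space. Modulo a given number, an entry of $M^n$ is computed
recursively by halving $n$. The recursion has polynomial depth and uses
polynomial space at each level. Trying all $n<N$ and all moduli proves
Theorem~\ref{t:pspace}.

\section{Timed Trees}\label{s:trees}

Lasota and Walukiewicz~\cite{LW} suggested that the one-clock theorem should
extend to trees. For one-register automata on data trees this was proved
in~\cite{JL11}. Our argument gives the extension with any number of clocks.

A \emph{timed tree} is either empty, or consists of a root labelled $(a,t)$
and two timed subtrees, whose time-stamps are measured from the root.
Transition formulas now have atoms $(q',r,d)$, where $d\in\{1,2\}$ is a
direction. A configuration accepts the empty tree if its location is
accepting. It accepts a tree with root $(a,t)$ if $\Delta(\theta,a,t)$ is true
when $(\theta',d)$ is read as ``$\theta'$ accepts the $d$-th subtree''.

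Frontiers are defined along branches. From a frontier $T$, a label $(a,t)$, a
direction $d$, and choices $S_\theta$ of $\Delta(\theta,a,t)$ for
$\theta\in T$, we obtain the frontier
$\{\theta':(\theta',d)\in\bigcup_{\theta\in T}S_\theta\}$. The universal
ambiguity is the supremum of the number of wide configurations in a frontier
that reject the same tree.

\begin{theorem}\label{t:trees}
Emptiness of alternating timed automata over finite timed trees, given a bound
$D$ on the universal ambiguity, is $\HAck$-complete.
\end{theorem}
\begin{proof}
Hardness is inherited from words. Take an accepted tree with the fewest nodes.
Going down from the root, fix choices so that each subtree is accepted by the
frontier that arrives at it. Consider a branch, with subtrees
$v_0,\ldots,v_n$ of strictly decreasing sizes and with frontiers
$T_0,\ldots,T_n$. If $T_i$ accepted a tree smaller than $v_i$, substituting it
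for $v_i$ would give a smaller accepted tree.

Let $I_i$ be the ideal of polynomials that vanish on all trees smaller than
$v_i$, and let $I_{-1}=\{0\}$. These ideals form an increasing chain. They are
$G$-invariant, because Lemma~\ref{l:sym} holds for trees with the same proof,
when $\pi^*$ is applied to the times measured from the start. By
Lemma~\ref{l:trunc}, we have $P_{T_i,D}\in I_i\setminus I_{i-1}$, and the
support of this polynomial has at most $i$ elements. Lemma~\ref{l:chain} gives
$n<\Lambda(D,0)$.

The tree thus has fewer than $2^{\Lambda(D,0)}$ nodes. We move it onto the
corresponding grid and search exhaustively, as for words. \qed
\end{proof}

\section{Final Remarks}

We have shown that the restriction to one clock can be replaced by a bound on
ambiguity, with no change in the complexity class of emptiness, and that this
bound can be relaxed only very slightly. The following questions are not
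settled here.
\begin{itemize}
\item When only the universal ambiguity is bounded, Theorem~\ref{t:main} takes
the bound as an input and does not verify it. We do not know whether the mere
existence of such a bound suffices for decidability.
\item Theorem~\ref{t:check} tests a given bound on both ambiguities. Is it
decidable whether some bound exists?
\item Over infinite words, emptiness is undecidable already with one
clock~\cite{LW}, so Theorem~\ref{t:main} does not extend to them. This leaves
open the universality problem for unambiguous B\"uchi timed automata.
\end{itemize}

\end{document}
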